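\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\width}{width}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Almost Periodic Fisher--KPP Equations]{Almost Periodic Fisher--KPP Equations Without Transition Fronts in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in every dimension, real-analytic almost periodic media in which the Fisher--KPP equation has no transition front. The media can be limit-periodic or quasi-periodic with Diophantine frequencies, and the result holds for every element of the hull. In fact, no non-trivial entire solution and no solution with localized initial datum has bounded width. In the limit-periodic case, the width can exceed any prescribed sublinear function of time along a sequence of times.
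\end{abstract}

\maketitle

\section{Introduction}

This paper applies an idea from the spectral theory of limit-periodic Schr\"odinger operators to the propagation of reaction fronts. The question we address is whether a Fisher--KPP equation with an almost periodic growth rate $V$ must have a front. The answer turns out to be negative.

In periodic media there are pulsating fronts in every direction \cite{bh1}. For general media, the accepted notion is that of a transition front \cite{bh2}: an entire solution that passes from $1$ to $0$ across a zone of uniformly bounded width. On the line, Zlato\v s \cite{z1} constructed such fronts when $\sup V<2\inf V$. In the opposite direction, Nolen, Roquejoffre, Ryzhik and Zlato\v s \cite{nrrz} showed that a single strong bump added to a constant medium rules them out. \v Cern\'y, Drewitz and Schmitz \cite{cds} found random media on the line in which the solution with Heaviside datum has at least logarithmic width along a sequence of times. These obstructions come from exceptional places, namely an isolated defect or long stretches of extreme values.

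An almost periodic medium has no exceptional places, since every pattern recurs with bounded gaps. What is known about fronts in such media concerns $d=1$. Let $\Lambda$ be the top of the spectrum of the linearized operator, let $L$ be its Lyapunov exponent, and put
\[
w^*=\inf_{\lambda>\Lambda}\frac{\lambda}{L(\lambda)},\qquad \underline w=\lim_{\lambda\downarrow\Lambda}\frac{\lambda}{L(\lambda)} .
\]
Nadin and Rossi \cite{nr} constructed fronts for the speeds between $w^*$ and $\underline w$, provided $w^*<\underline w$. Liang, Wang, Zhou and Zhou \cite{lwzz} treated the lattice equation. Recently Liang, Xu, Zhou and Zhou \cite{lxzz} proved that the mean speed of a transition front is at most $\Lambda/L(\Lambda)$ when $L(\Lambda)>0$, and they also obtained solutions of unbounded width. They leave the critical cases open. These results constrain the speed of a front, but they do not decide whether a front always exists.

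Our starting point is the paper \cite{dg} of Damanik and Gan, which builds on work of P\"oschel \cite{p}. There the potential is sampled along a minimal translation of a compact group and is chosen to be \emph{distal}: its values at two sites differ by at least a negative power of their distance. This separation dominates tunneling, and it yields localized eigenfunctions with the same constants throughout the hull. We use this idea to choose the heights of a periodic array of bumps. Only the top of the spectrum matters for fronts, so we impose distality only near the maximal height. The weaker condition has two advantages. It can hold with an arbitrarily small exponent, and it can hold for analytic functions on a torus. P\"oschel's KAM theorem no longer applies, and we prove the required localization directly in $L^2(\R^d)$.

The result is a hierarchy of ever more isolated bumps. Each of them ignites while the bulk of the reaction is still far away. That a bump with eigenvalue above $2\inf V$ outruns a front is the mechanism of \cite{nrrz}. The difficulty here is that a bump exceeds its competitors by a margin that tends to zero, so that no fixed error in the exponential rates can be tolerated.

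We stress that the argument uses no transfer matrices and no assumption on the shape or the speed of a front. It works in all dimensions and applies to all entire solutions. To our knowledge, these are the first almost periodic Fisher--KPP equations shown to have no transition front.

\section{Model and Results}

Let $d\ge1$. We consider solutions with values in $[0,1]$ of
\begin{equation}\label{e.kpp}
u_t=\Delta u+V(x)g(u),\qquad x\in\R^d,
\end{equation}
where $g\in C^2([0,1])$, $g(0)=g(1)=0$, $g'(0)=1$, and $0<g(u)\le u$ on $(0,1)$. The standard example is $g(u)=u(1-u)$. We write $B_r(x)$ for open balls and $B_r=B_r(0)$.

\begin{defn}
An entire solution $0<u<1$ is a transition front if, for each $t$, an interface $\Gamma_t$ splits $\R^d$ into non-empty open sets $U_t^\pm$ with the following properties, uniformly in $t$. As $\dist(x,\Gamma_t)\to\infty$, we have $u\to1$ in $U^+_t$ and $u\to0$ in $U_t^-$. For each $M$ there is $r$ such that every ball of radius $r$ centered on $\Gamma_t$ contains points of both sets at distance at least $M$ from $\Gamma_t$.
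\end{defn}

We need none of the further conditions imposed in \cite{bh2}. Following \cite{z2}, for $0<\eps<1/2$ let
\[
\width_\eps(t)=\sup\big\{\dist\big(x,\{u(t,\cdot)\ge1-\eps\}\big):u(t,x)\ge\eps\big\}.
\]
For a transition front, $\width_\eps$ is a bounded function of $t$.

Let $\Omega$ be a compact metrizable Abelian group, and let $\tau:\Z^d\to\Omega$ be a homomorphism with dense range.

\begin{defn}
A continuous even function $a:\Omega\to[0,1]$ with $a(0)=0$ is called edge-distal if there are $\gamma\in(0,1]$ and $A\ge1$ such that, for all $\om,\om'\in\Omega$ and $n\in\Z^d\setminus\{0\}$,
\begin{gather}
a(\om)+a(\om+\tau n)\ge\gamma|n|^{-1/6},\label{e.D}\\
|a(\om'+\om)-a(\om')|\le A\sqrt{a(\om)},\label{e.R1}\\
|a(\om'+\om)+a(\om'-\om)-2a(\om')|\le A\,a(\om).\label{e.R2}
\end{gather}
\end{defn}

Condition \eqref{e.D} is our one-sided form of distality. The other two conditions are regularity assumptions.

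Fix $b>1$ and let $W(x)=be^{-|x|^2/\sigma^2}$, where $\sigma$ is so large that
\[
E:=\sup\operatorname{spec}(\Delta+1+W)>2 .
\]
This is possible because $E\to1+b$ as $\sigma\to\infty$. For $K\ge1$ and $\om\in\Omega$, put
\begin{equation}\label{e.V}
V_\om=1+\sum_{n\in\Z^d}(1-a_n)W_n,\qquad a_n=a(\om+\tau n),\quad W_n=W(\cdot-Kn).
\end{equation}
We call $a_n$ the \emph{deficit} of the site $n$. The function $V_\om$ is real-analytic and almost periodic. Its hull consists of the translates of the functions $V_{\om'}$, $\om'\in\Omega$.

Our main results are as follows.

\begin{thm}\label{t.main}
Let $a$ be edge-distal. There is $K_0=K_0(d,W,\gamma,A)$ such that the following holds for $K\ge K_0$, every $\om\in\Omega$, and $V=V_\om$. Suppose that $u$ is either
\begin{itemize}
\item[(i)] an entire solution of \eqref{e.kpp} with $0<u<1$, or
\item[(ii)] a solution for $t\ge0$ with a continuous datum $u_0\not\equiv0$ such that $\inf_x\sup_{B_r(x)}u_0=0$ for every $r$.
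\end{itemize}
Then for all $\eps\in(0,1)$ and $r>0$ there is $(t,x)$ with
\[
u(t,x)=\eps\qquad\text{and}\qquad u(t,\cdot)\le\eps\ \text{ on }B_r(x).
\]
In case {\rm(ii)}, $t$ can be taken arbitrarily large. In particular, $u$ has unbounded width, and \eqref{e.kpp} has no transition front.

Among these media there are limit-periodic ones, and quasi-periodic ones with an analytic sampling function and Diophantine frequencies.
\end{thm}

\begin{thm}\label{t.width}
Suppose $h(t)=o(t)$ as $t\to\infty$. Then there is a limit-periodic family \eqref{e.V} with the following property. For every $\om$, every $\eps\in(0,1/2)$, and every compactly supported continuous datum $u_0\not\equiv0$, there are times $t_i\to\infty$ with $\width_\eps(t_i)\ge h(t_i)$.
\end{thm}

\begin{remark}
We have $V_\om\ge1$, and $\sup V_\om$ can be made arbitrarily close to $2$ by taking $b$ close to $1$ and $K$ large. By \cite{z1}, the ratio $2$ cannot be lowered when $d=1$ and $g(u)=u(1-u)$. The rate in Theorem~\ref{t.width} cannot be improved either. In almost periodic media, solutions with compactly supported data have an asymptotic shape on the scale $t$ \cite{bn}, so their width is $o(t)$.
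\end{remark}

Section~\ref{s.distal} provides the examples. In Section~\ref{s.top} we relate deficits to local eigenvalues, and in Section~\ref{s.ground} we study the ground state attached to a site of very small deficit. The nonlinear equation enters only in Section~\ref{s.proof}.

\section{Edge-Distal Functions}\label{s.distal}

We begin with a Cantor group. Let $\Z_2$ denote the $2$-adic integers, and put $|\om|_2=\max_i|\om_i|_2$ on $\Z_2^d$.

\begin{lemma}\label{l.cantor}
Let $\Omega=\Z_2^d$ and $\tau n=n$. Suppose that $a:\Omega\to[0,1]$ is a non-decreasing function of $|\om|_2$, that $a(\om)\to a(0)=0$ as $\om\to0$, and that $a(\om)\ge|\om|_2^{1/6}$. Then $a$ is edge-distal with $\gamma=1$ and $A=2$, and $V_\om$ is limit-periodic.
\end{lemma}

\begin{proof}
The function $a$ is even and continuous, and $a(\om+\om')\le\max\{a(\om),a(\om')\}$. Hence $|a(\om'\pm\om)-a(\om')|\le a(\om)$, which gives \eqref{e.R1} and \eqref{e.R2}. Moreover,
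\[
a(\om)+a(\om+n)\ge a(n)\ge|n|_2^{1/6}\ge|n|^{-1/6}.
\]
Finally, $a$ is a uniform limit of locally constant functions, and these produce periodic media.
\end{proof}

\begin{lemma}\label{l.torus}
Let $k>12d$, $\Omega=\T^k$, and $\tau n=\beta n$ with $\beta\in\R^{k\times d}$. For almost every $\beta$, the range of $\tau$ is dense and $a(\om)=\frac1k\sum_i\sin^2\pi\om_i$ is edge-distal. The medium $V_\om$ is quasi-periodic, with an analytic sampling function on $\T^{d+k}$.
\end{lemma}

\begin{proof}
Density holds when $\beta^Tm\notin\Z^d$ for all $m\in\Z^k\setminus\{0\}$, hence almost surely. Since $\sum_{n\neq0}|n|^{-k/12}<\infty$, almost every $\beta$ satisfies $\dist(\beta n,\Z^k)\ge\gamma_0|n|^{-1/12}$ for some $\gamma_0>0$ and all $n\ne0$. From $|\sin(x-y)|\le|\sin x|+|\sin y|$ we get $a(\tau n)\le2a(\om)+2a(\om+\tau n)$, and \eqref{e.D} follows. The identities
\begin{gather*}
\sin^2(x+y)-\sin^2x=\sin(2x+y)\sin y,\\
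\sin^2(x+y)+\sin^2(x-y)-2\sin^2x=2\cos 2x\,\sin^2y
\end{gather*}
give \eqref{e.R1} and \eqref{e.R2} with $A=2$. Finally, $V_\om(x)=F(x/K,\om+\beta x/K)$, where
\[
F(y,\theta)=1+\sum_n\big[1-a(\theta-\beta(y-n))\big]W(K(y-n)).
\]
This function is analytic on $\T^d\times\T^k$.
\end{proof}

Since almost every $\beta$ is Diophantine, these lemmas prove the last sentence of Theorem~\ref{t.main}. We now single out the sites that will ignite early.

\begin{defn}
A site $z\in\Z^d$ is a $(\delta,R)$-peak for $\om$ if $R\ge\delta^{-5}$, $a_z\le\delta^3$, and $a_n\ge\delta$ whenever $0<K|n-z|\le R$.
\end{defn}

\begin{lemma}\label{l.peaks}
For all small $\delta>0$ and every $\om$, the $(\delta,\delta^{-5})$-peaks are relatively dense in $\Z^d$.
\end{lemma}

\begin{proof}
Finitely many translates of the open set $\{a<\delta^3\}$ by elements of $\tau(\Z^d)$ cover $\Omega$. So the sites $z$ with $a_z<\delta^3$ are relatively dense. For such $z$ and $0<|n-z|\le\delta^{-5}$, \eqref{e.D} gives $a_n\ge\gamma\delta^{5/6}-\delta^3\ge\delta$.
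\end{proof}

\section{The Top of the Spectrum}\label{s.top}

In this section and the next, the positive constants $c,C$ depend only on $d,W,\gamma,A$. In particular, they do not depend on $K$. We write $o(1)$ for quantities that tend to zero as $K\to\infty$, uniformly in all other variables. For open $D\subset\R^d$ let
\[
Q_\om(f)=\int\big(V_\om f^2-|\nabla f|^2\big),\qquad
\lambda_\om(D)=\sup\{Q_\om(f):f\in H^1_0(D),\ \|f\|_2=1\},
\]
and put $\Lambda=\sup_\om\lambda_\om(\R^d)$. Since $V_0\ge1+W$, we have $E\le\Lambda\le C$. By the evenness of $a$ and by \eqref{e.R1},
\begin{equation}\label{e.cov}
V_\om(x+Kn)=V_{\om+\tau n}(x),\quad V_\om(-x)=V_{-\om}(x),\quad |V_\om-V_0|\le C\sqrt{a(\om)}.
\end{equation}
We will use the IMS formula \cite{cfks}: if $\sum_j\zeta_j^2=1$ is a smooth partition of unity, then
\begin{equation}\label{e.ims}
Q_\om(f)=\sum_jQ_\om(\zeta_jf)+\int\sum_j|\nabla\zeta_j|^2f^2 .
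\end{equation}
A partition into pieces of size $r$ gives, with $C_*=C_*(d)$,
\begin{equation}\label{e.ims2}
\lambda_\om(D)\le\sup_x\lambda_\om(D\cap B_r(x))+C_*r^{-2}.
\end{equation}

Call $B_{K/4}(Kn)$ the \emph{core} of $n$. Say that $D$ is \emph{$\delta$-free} if $a_n\ge\delta$ for every $n$ whose core meets $D$.

\begin{prop}\label{p.gap}
Let $K$ be large. For all $\om\in\Omega$ and $\delta\in(0,1]$, every $\delta$-free open set $D$ satisfies $\lambda_\om(D)\le\Lambda-\delta/4$.
\end{prop}

The point is that $K$ does not depend on $\delta$. The influence of neighboring bumps on a local eigenvalue is small but fixed, so it cannot be treated as an error term.

\begin{proof}
The eigenvalue $E$ of $\Delta+1+W$ is simple and isolated, with an even eigenfunction. So the top $E'$ of the spectrum on odd functions satisfies $E'<E$. Let
\[
\delta_0=\min\{\gamma/32,\ (E-2)/2,\ (E-E')/2\}.
\]

\emph{Step 1: $\delta\ge\delta_0$.} Use \eqref{e.ims2} with $r=K/8$. If $D\cap B_r(x)$ meets no core, then $V_\om\le1+o(1)$ on this set. If it meets the core of $n$, then $V_\om\le1+(1-\delta)W_n+o(1)$ there. The top of the spectrum of $\Delta+1+(1-\delta)W$ is at most $(1-\delta)E+\delta\le E-\delta$, and also $1\le E-\delta$. Hence $\lambda_\om(D)\le\Lambda-\delta+o(1)$, which suffices.

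\emph{Step 2: reduction to one ball.} Let $\delta<\delta_0$. By induction on dyadic ranges of $\delta$, we may assume the claim for all $\om$ and all $\delta'\in[2\delta,1]$. Put $\rho=(\gamma/(32\delta))^6\ge1$ and use \eqref{e.ims2} with $r=K\rho/4$. The error is $o(1)\delta$, so it is enough to show that
\[
\lambda_\om(D\cap B_r(x))\le\Lambda-\delta/2\quad\text{for all }x.
\]
This holds if the set is $2\delta$-free. Otherwise it meets the core of a site with deficit in $[\delta,2\delta)$. By \eqref{e.cov} we may take this site to be $0$. Then $\delta\le a(\om)<2\delta$, and the set lies in $B=B_{K\rho}$. We assume that
\[
\lambda:=\lambda_\om(B)>\Lambda-\delta/2
\]
and derive a contradiction. Note that $\lambda\ge E-\delta_0$.

\emph{Step 3: a Hardy inequality.} Let $\jx=(1+|x|/K)^{1/6}$. We claim that if $f\in H^1_0(B)$ is odd or vanishes on $B_{K/8}$, then
\begin{equation}\label{e.hardy}
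\lambda\|f\|_2^2-Q_\om(f)\ge c\int\jx^{-1}f^2 .
\end{equation}
Choose a radial partition with $\zeta_0$ supported in $B_{K/2}$, with $\zeta_j$ supported in $A_j=\{2^{j-3}K<|x|<2^{j-1}K\}$ for $j\ge1$, and with $\sum_j|\nabla\zeta_j|^2\le CK^{-2}\jx^{-1}$.

A site $n$ whose core meets $A_j\cap B$ satisfies $0<|n|\le\min\{2^j,2\rho\}$. Thus $\gamma|n|^{-1/6}\ge16\delta$, and \eqref{e.D} gives $a_n\ge\frac\gamma2|n|^{-1/6}$. So $A_j\cap B$ is $\delta_j$-free, where
\[
\delta_j=\tfrac\gamma2\min\{2^j,2\rho\}^{-1/6}\ge8\delta .
\]
By the induction hypothesis, $\lambda_\om(A_j\cap B)\le\Lambda-\delta_j/4\le\lambda-\delta_j/8$. Moreover, $\delta_j\ge\frac\gamma4\jx^{-1}$ on $A_j$.

For the central piece, note that $V_\om\le1+W+o(1)$ on $B_{K/2}$ and $V_\om\le1+o(1)$ on $B_{K/2}\setminus B_{K/8}$. In both cases of the claim we therefore have
\[
Q_\om(\zeta_0f)\le(\max\{E',1\}+o(1))\|\zeta_0f\|_2^2\le(\lambda-c)\|\zeta_0f\|_2^2 .
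\]
Now \eqref{e.hardy} follows from \eqref{e.ims} for large $K$.

\emph{Step 4: concentration.} From now on, $f$ is the normalized Dirichlet ground state in $B$. Let $\xi$ vanish on $B_{K/8}$, equal $\jx$ outside $B_{K/4}$, and satisfy $|\nabla\xi|\le C/K$. The eigenvalue equation gives
\[
\lambda\|\xi f\|_2^2-Q_\om(\xi f)=\int|\nabla\xi|^2f^2\le CK^{-2}.
\]
By \eqref{e.hardy}, $\int_{|x|\ge K/4}\jx f^2=o(1)$. The even function $N=\sum_{n\ne0}W_n$ is bounded by $C$, and it is $o(1)$ on $B_{K/4}$. Hence
\begin{equation}\label{e.conc}
\int\jx Nf^2=o(1),\qquad \int Wf^2\ge\lambda-1-\int Nf^2\ge1 .
\end{equation}

\emph{Step 5: comparison with $\om=0$.} Split $f=f_e+f_o$ and $V_\om=V_e+V_o$ into even and odd parts. The first bound in \eqref{e.conc} also holds for $f_e$. By \eqref{e.cov}, $V_e=(V_\om+V_{-\om})/2$. The site $0$ does not contribute to $V_o$, and it contributes $a(\om)W$ to $V_0-V_e$. So \eqref{e.R1} and \eqref{e.R2} give
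\[
|V_o|\le A\sqrt{a(\om)}\,N,\qquad V_0-V_e\ge a(\om)(W-AN).
\]
Testing the eigenvalue equation with $f_o$ and with $f_e$ yields
\[
\lambda\|f_o\|_2^2-Q_\om(f_o)=\lambda\|f_e\|_2^2-Q_\om(f_e)=I:=\int V_of_ef_o .
\]
By \eqref{e.hardy} and the Cauchy--Schwarz inequality,
\[
c\int\jx^{-1}f_o^2\le I\le\Big(\int\jx^{-1}f_o^2\Big)^{1/2}\Big(\int\jx V_o^2f_e^2\Big)^{1/2}.
\]
The last integral is $o(1)a(\om)$. Hence so are $I$ and $\int\jx^{-1}f_o^2$. In particular, $\int Wf_e^2=\int Wf^2-\int Wf_o^2\ge1-o(1)$. We conclude that
\[
\frac\delta2>(\Lambda-\lambda)\|f_e\|_2^2\ge Q_0(f_e)-\lambda\|f_e\|_2^2=-I+\int(V_0-V_e)f_e^2\ge(1-o(1))\,a(\om).
\]
Since $a(\om)\ge\delta$, this is impossible for large $K$. None of the conditions imposed on $K$ involves $\delta$, so the induction is complete.
\end{proof}

\begin{cor}\label{c.low}
Let $K$ be as in Proposition~\ref{p.gap}. Then $\lambda_0(B_R)\ge\Lambda-C/R$ for all large $R$.
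\end{cor}

\begin{proof}
Let $r=R/4$ and $\delta=8C_*r^{-2}$. If $B_r(x)$ is $\delta$-free, then $\lambda_\om(B_r(x))\le\Lambda-2C_*r^{-2}$. Otherwise $B_r(x)\subset B_R(Kn)$ for some $n$ with $a_n<\delta$, and \eqref{e.cov} gives $\lambda_\om(B_r(x))\le\lambda_0(B_R)+C\sqrt\delta$. Inserting this into \eqref{e.ims2} and taking the supremum over $\om$, we find
\[
\Lambda\le\max\{\Lambda-C_*r^{-2},\ \lambda_0(B_R)+C/R\}.\qedhere
\]
\end{proof}

\section{Localized Ground States}\label{s.ground}

Suppose that $0$ is a $(\delta,R)$-peak for $\om$, where $\delta$ is small depending on $K$. We remove the distant bumps and set
\[
\tilde V=1+\sum_{K|n|\le R}(1-a_n)W_n\le V_\om,\qquad \tilde H=\Delta+\tilde V .
\]
Let $\lambda$ be the top of the spectrum of $\tilde H$, and put $\nu=(E-2)/8$. On $B_{R/2}$ we have $V_\om-\tilde V\le Ce^{-R/4}$. So \eqref{e.cov} and Corollary~\ref{c.low} give
\begin{equation}\label{e.lam}
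\Lambda\ge\lambda\ge\Lambda-C/R-C\delta^{3/2}\ge\Lambda-\delta/8\ge2+4\nu .
\end{equation}
Since $\tilde V\to1$ at infinity, $\lambda$ is an eigenvalue with a positive eigenfunction $\varphi$. We normalize it by $\varphi(0)=1$. Put $\kappa=\sqrt{\lambda-1}>1$. Then $\varphi=O(e^{-|x|})$ at infinity, with a constant that we do not yet control.

Let $Y=-\log\varphi$. The Harnack inequality and interior estimates give $|\nabla Y|\le C_0$, where $C_0\ge1$ depends only on $d$ and $W$. Consider the ground state transform
\[
\cL=\varphi^{-1}(\tilde H-\lambda)\varphi=\Delta-2\nabla Y\cdot\nabla .
\]
It generates the diffusion $dX_s=-2\nabla Y(X_s)\,ds+\sqrt2\,d\mathsf B_s$, where $\mathsf B$ is standard Brownian motion. We write $\E_x$ for expectation with $X_0=x$. The eigenvalue equation reads
\begin{equation}\label{e.LY}
-\cL Y=\kappa^2+|\nabla Y|^2-(\tilde V-1).
\end{equation}

The next proposition gives localization with constants independent of $\om$. It also gives a drift function in the sense of Foster and Lyapunov; compare \cite{mt}.

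\begin{prop}\label{p.lyap}
Let $K$ be large and let $\delta$ be small depending on $K$. There are $\ell\in[1,C/\delta]$, $p\in[c\delta^2,C\delta^2]$, and $\Psi\in C^2(\R^d)$ such that
\begin{gather}
e^{-C_0|x|}\le\varphi(x)\le e^{C\ell-c|x|},\label{e.loc}\\
\tfrac12\varphi^{-p}\le\Psi\le2\varphi^{-p},\qquad
\cL\Psi\le-p(\lambda+\nu)\Psi+Cp\,\mathbf 1_{B_\ell}.\label{e.drift}
\end{gather}
\end{prop}

The essential feature of \eqref{e.drift} is that $\lambda+\nu$ exceeds $\lambda$. To prove it, we first show that $X$ spends little time on the other bumps. This is where the small exponent in \eqref{e.D} is used.

\begin{lemma}\label{l.occ}
For $\eta>0$ there is $C_\eta$, independent of $K$, with the following property. If $K\ge C_\eta$, $T\ge C_\eta/\delta$, and $|x|\ge C_\eta T$, then
\[
\E_x\int_0^T(\tilde V-1)(X_s)\,ds\le2\eta T .
\]
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\eta$. Choose $r_0=r_0(\eta)$ and smooth functions $\psi_n$ with $\mathbf 1_{B_{r_0}(Kn)}\le\psi_n\le\mathbf 1_{B_{r_0+1}(Kn)}$ such that
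\[
\tilde V-1\le\eta+b\sum_{K|n|\le R}\psi_n .
\]

Let $0<K|n|\le R$, so that $a_n\ge\delta$. Put $\rho_n=(\gamma/(8a_n))^6$ and $D_n=B_{K\rho_n}(Kn)$. For large $K$ we have $K\rho_n\ge4(r_0+2)$. If the core of $m\ne n$ meets $D_n$, then $|m-n|\le2\rho_n$, and \eqref{e.D} gives $a_m\ge a_n$. So $D_n$ is $a_n$-free. By Proposition~\ref{p.gap} and \eqref{e.lam}, the Dirichlet spectrum of $\tilde H$ in $D_n$ lies below $\lambda-a_n/8$.

Hence the Dirichlet problem $(\lambda-\tilde H)v=\psi_n\varphi$ in $D_n$ has a solution with $\|v\|_2\le C\varphi(Kn)/a_n$. The function $G_n=v/\varphi$ solves $\cL G_n=-\psi_n$ and vanishes on $\partial D_n$. Interior estimates give $G_n\le C/a_n$ on the support of $\psi_n$. The maximum principle then gives $0\le G_n\le C/a_n$ on all of $D_n$. It follows that $|\nabla G_n|\le C/a_n$ on $B_{K\rho_n/2}(Kn)$.

Let $0\le\zeta_n\le1$ be supported in the latter ball and equal to $1$ on $B_{K\rho_n/4}(Kn)$, with $|\nabla\zeta_n|+|\Delta\zeta_n|\le C/(K\rho_n)$. Then
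\[
\cL(\zeta_nG_n)\le-\psi_n+\frac{C}{K\rho_na_n}\mathbf 1_{D_n}\le-\psi_n+\frac{Ca_n^5}{K}\mathbf 1_{D_n}.
\]
If $m\neq n$ and $a_m,a_n\in(2^{-j-1},2^{-j}]$, then \eqref{e.D} gives $|m-n|\ge(\gamma2^{j-1})^6>\rho_m+\rho_n$. So each point lies in at most one $D_n$ from each dyadic class. Therefore $G=\sum_{0<K|n|\le R}\zeta_nG_n$ satisfies
\[
0\le G\le C/\delta,\qquad \cL G\le-\sum_{0<K|n|\le R}\psi_n+C/K .
\]
By It\^o's formula, these sites contribute at most $CT/K+C/\delta$ to the expectation in the lemma.

It remains to treat the site $0$. For $s\le T$ we have $\E_x|X_s-x|\le CT$. So Markov's inequality gives $\E_x\psi_0(X_s)\le CT/|x|$ when $|x|\ge2(r_0+1)$. The lemma follows if $C_\eta$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.lyap}]
Let $\eta\in(0,1)$, to be fixed below. We first show, after enlarging $C_\eta$, that
\begin{equation}\label{e.lip}
Y(x)-Y(y)\le(\kappa+\eta)|x-y|+C_\eta .
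\end{equation}
Indeed, $(\Delta-\kappa^2)\varphi\le0$, while $e^{-(\kappa+\eta)|\cdot-y|}$ is a subsolution of $\Delta-\kappa^2$ outside a ball $B_{r}(y)$ with $r=r(\eta)$. On that ball, $\varphi\ge e^{-C_0r}\varphi(y)$. So \eqref{e.lip} follows from the maximum principle.

Take $T=T_0/\delta$ with a large constant $T_0=T_0(\eta)$, and let $\ell=C_\eta T$. Define
\[
J(x)=\frac{Y(x)-\E_xY(X_T)}{T},\qquad q(x)^2=\frac1T\,\E_x\int_0^T|\nabla Y(X_s)|^2\,ds .
\]
Let $|x|\ge\ell$. By \eqref{e.LY} and Lemma~\ref{l.occ}, $J\ge\kappa^2+q^2-2\eta$. On the other hand, $\E_x|X_T-x|\le2qT+\sqrt{2dT}$. So \eqref{e.lip} gives $J\le2(\kappa+\eta)q+\eta$ if $T_0$ is large. Since $q\le C_0$, the two bounds imply $(q-\kappa)^2\le C\eta$. Consequently,
\[
J\ge2\kappa^2-C\sqrt\eta=\lambda+(\lambda-2)-C\sqrt\eta .
\]
We now fix $\eta$ so that $C\sqrt\eta\le2\nu$. This also fixes the lower bound on $K$. By \eqref{e.lam},
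\[
J(x)\ge\lambda+2\nu\qquad\text{for }|x|\ge\ell .
\]
Moreover, $|J|\le C$ everywhere by \eqref{e.LY}.

Let $F(x)=T^{-1}\int_0^T\E_xY(X_s)\,ds$. Then $\cL F=-J$ and $|F-Y|\le CT$. Since $\cL(F-Y)$ is bounded by $C$, interior estimates give $|\nabla F|\le CT$. Choose $p=cT^{-2}$ so that $p|\nabla F|^2\le\nu$, and put $\Psi=e^{pF}$. Then
\[
\cL\Psi=p\Psi\big(-J+p|\nabla F|^2\big).
\]
For small $\delta$ we have $p|F-Y|\le\log2$ everywhere and $\Psi\le C$ on $B_\ell$. This proves \eqref{e.drift}.

The lower bound in \eqref{e.loc} follows from $|\nabla Y|\le C_0$. For the upper bound, consider $F-|x|/(2C_0)$, which tends to $+\infty$ at infinity. Since $\cL|x|\ge-2C_0$ away from the origin, we have
\[
\cL\big(F-|x|/(2C_0)\big)\le-\lambda+1<0\qquad\text{for }|x|\ge\ell .
\]
So the minimum of this function is attained in $B_\ell$, where the function is at least $-C\ell$. Thus $Y\ge|x|/(2C_0)-C\ell$.
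\end{proof}

\section{Proof of Theorems~\ref{t.main} and \ref{t.width}}\label{s.proof}

Fix $K$ so large that Propositions~\ref{p.gap} and \ref{p.lyap} hold, and fix $\eps\in(0,1)$. Constants may now also depend on $K$, $g$, and $\eps$, but not on $\om$, $\delta$, $R$, or $u$. Let $u$ solve \eqref{e.kpp} with $V=V_\om$ for $t\ge0$. The parabolic Harnack inequality gives
\begin{equation}\label{e.harnack}
u(t,x)\le C\inf_{B_1(x)}u(t+1,\cdot),\qquad t\ge1 .
\end{equation}
We also need a quantitative form of the hair-trigger effect.

\begin{lemma}\label{l.hair}
If $S\ge1$, $|x-y|\le S$, and $\int_{B_1(y)}u(t,\cdot)\ge e^{-S}$, then $u(t',x)>\eps$ for all $t'\ge t+CS$.
\end{lemma}

\begin{proof}
Choose $r$ so that the first Dirichlet eigenvalue of $-\Delta$ in $B_r(x)$ is at most $1/4$. Let $\psi\ge0$ be the eigenfunction with maximum $1$. Choose $\eps_1$ so that $g(v)\ge v/2$ on $[0,\eps_1]$. Comparison with the heat equation gives $u(t+S,\cdot)\ge e^{-CS}\psi$. Since $V\ge1$, the function $e^{-CS+s/4}\psi$ is a subsolution as long as its maximum is at most $\eps_1$. So $u\ge\eps_1\psi$ after a further time $O(S)$. Finally, by \cite{aw}, the solution of $v_t=\Delta v+g(v)$ with datum $\eps_1\psi$ tends to $1$ locally uniformly.
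\end{proof}

\begin{prop}\label{p.island}
Let $z$ be a $(\delta,R)$-peak for $\om$ with $\delta$ sufficiently small. Suppose that $u\not\equiv0$ and
\[
t_1:=\inf\{t\ge0:u(t,Kz)\ge\eps\}\ge R .
\]
Then there are $t\in[t_1-C\delta^{-2},t_1]$ and $x\in\R^d$ such that $u(t,x)=\eps$ and $u(t,\cdot)\le\eps$ on $B_{c\delta^2R}(x)$.
\end{prop}

\begin{proof}
By \eqref{e.cov} we may assume $z=0$, and we use the notation of Section~\ref{s.ground}. Put $S=\delta^{-2}$. Then $1/p\le CS$, $\ell\le CS$, and $p\ell\le1$. By Lemma~\ref{l.hair}, $t_1$ is finite. Let $t_0=t_1+1$.

\emph{Step 1: an upper bound backward in time.} We claim that
\begin{equation}\label{e.back}
u(t,x)\varphi(x)\le e^{CS}e^{-\lambda(t_0-t)},\qquad 1\le t\le t_0,\quad x\in\R^d .
\end{equation}
Since $\varphi$ vanishes at infinity, $u\varphi e^{-\lambda t}$ attains its maximum over $[1,t_0]\times\R^d$ at some point $(s,y)$. Write this maximum as $e^{-\lambda t_*}$. Then
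\begin{equation}\label{e.max}
u(t,x)\varphi(x)\le e^{\lambda(t-t_*)}\quad\text{on }[1,t_0]\times\R^d,\quad\text{with equality at }(s,y).
\end{equation}
We have to show that $t_0-t_*\le CS$. From $u\le1$ and \eqref{e.loc} we get
\begin{equation}\label{e.sy}
e^{\lambda(s-t_*)}\le\varphi(y)\le e^{C\ell}.
\end{equation}
So $s+1\le t_2:=t_*+C'\ell$ for a suitable constant $C'$. If $t_2\ge t_0$, we are done. Assume that $t_2<t_0$, and let $\theta=t_2-s-1$.

We have $u_t\ge\tilde Hu-Cu^2$. The Feynman--Kac formula, the reversibility of Brownian motion, and the ground state transform give
\begin{multline}\label{e.fk}
\int u(t_2,x)\varphi(x)\,dx\\
\ge e^{\lambda\theta}\int u(s+1,x)\varphi(x)\,\E_x\exp\Big(-C\int_0^\theta u(s+1+r,X_r)\,dr\Big)dx .
\end{multline}
Let $x\in B_1(y)$. By \eqref{e.harnack}, the bound $|\nabla Y|\le C_0$, and the equality in \eqref{e.max},
\[
e^{\lambda\theta}u(s+1,x)\varphi(x)\ge c\,e^{\lambda(t_2-1-t_*)}\ge c .
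\]
Next we bound the absorption along $X$. By \eqref{e.drift} and \eqref{e.sy},
\[
\E_x\Psi(X_r)\le e^{-p(\lambda+\nu)r}\Psi(x)+C,\qquad \Psi(x)\le C\varphi(y)^{-p}\le Ce^{p\lambda(t_*-s)}.
\]
By \eqref{e.max}, $u\le u^p\le2e^{p\lambda(t-t_*)}\Psi$. Therefore
\[
\E_x\,u(s+1+r,X_r)\le Ce^{-p\nu r}+Ce^{p\lambda(s+1+r-t_*)} .
\]
Since $p(t_2-t_*)\le C$, the integral of the right-hand side over $0\le r\le\theta$ is at most $C/p\le CS$. Jensen's inequality in \eqref{e.fk} now yields $\int u(t_2,\cdot)\varphi\ge e^{-CS}$.

By \eqref{e.loc}, at least half of this integral comes from a ball of radius $O(S)$ about the origin. So there is $y'$ with $|y'|\le CS$ and $\int_{B_1(y')}u(t_2,\cdot)\ge e^{-CS}$. Lemma~\ref{l.hair} gives $t_1\le t_2+CS$. Hence $t_0-t_*\le CS$, which proves \eqref{e.back}.

\emph{Step 2: subtracting the ground state.} By \eqref{e.back} and \eqref{e.loc}, there is $M\le e^{CS}$ such that
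\[
w(t,x)=u(t,x)-Me^{-\lambda(t_0-t)}\varphi(x)
\]
is non-positive on $[1,t_0]\times B_\ell$. Since $g(u)\le u\le1$, we have $w_t\le\tilde Hw+(V_\om-\tilde V)$. By Kato's inequality, the positive part $w_+$ satisfies the same inequality in the sense of distributions.

Let $\chi=\varphi\Psi$. By \eqref{e.drift}, $\frac12\varphi^{1-p}\le\chi\le2\varphi^{1-p}$ and
\[
\tilde H\chi\le\mu\chi\quad\text{outside }B_\ell,\qquad \mu=(1-p)\lambda-p\nu\in(0,\Lambda).
\]
The function $\chi$ and its gradient decay exponentially, and $w_+$ is bounded and vanishes on $B_\ell$. Hence $m(t)=\int w_+(t,\cdot)\chi$ satisfies, on $[1,t_0]$ and in the sense of distributions,
\[
m'\le\mu m+\int(V_\om-\tilde V)\chi\le\mu m+e^{-c_1R}.
\]
In the last step we used $V_\om-\tilde V\le Ce^{-R/4}$ on $B_{R/2}$, the bound \eqref{e.loc} outside this ball, and $R\ge\delta^{-5}$.

Put $T_1=R\min\{1,c_1/(2\Lambda)\}$, so that $t_0-T_1\ge1$. At time $t_0-T_1$, \eqref{e.back} gives
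\[
w_+\chi\le2(u\varphi)^{1-p}\le2\min\{\varphi,\ e^{CS-\lambda T_1}\}^{1-p}.
\]
We use the second entry of the minimum on a ball of radius $CR$, and the first entry together with \eqref{e.loc} outside it. This shows that $m(t_0-T_1)\le CR^de^{CS-(1-p)\lambda T_1}$. By Gronwall's inequality, for $t_0-T_1\le t\le t_0$,
\[
m(t)\le CR^de^{CS-p\nu T_1}+T_1e^{-c_1R/2}\le e^{-c_2\delta^2R}.
\]
Here we used that $\delta^2R\ge\max\{\delta^{-3},R^{3/5}\}$, which dominates both $S$ and $\log R$.

\emph{Step 3: conclusion.} By \eqref{e.loc}, $\chi\ge\frac12e^{-C_0|x|}$. So there is $c_3>0$ such that
\[
\int_{B_1(x)}w_+(t,\cdot)\le e^{-c_2\delta^2R/2}\qquad\text{for }|x|\le R':=c_3\delta^2R
\]
and $t_0-T_1\le t\le t_0$. Combining this with \eqref{e.harnack} and \eqref{e.loc}, we obtain
\[
u(t,x)\le Ce^{-c_2\delta^2R/2}+e^{CS-\lambda(t_1-t)-c|x|}
\]
for $|x|\le R'$ and $t_0-T_1\le t\le t_1$. In this region, $u<\eps$ whenever $(t_1-t)+|x|\ge C_1S$, for a suitable constant $C_1$. If $\delta$ is small, then $C_1S\le\min\{T_1-1,R'/2\}$.

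The maximum of $u$ over $\overline{B_{R'}}$ is thus less than $\eps$ at time $t_1-C_1S$, and it is at least $\eps$ at time $t_1$. Let $t$ be the first intermediate time at which it equals $\eps$. It is attained at a point $x$ with $|x|\le C_1S$, and $B_{R'/2}(x)\subset B_{R'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\delta$ be small and $R=\delta^{-5}$. By Proposition~\ref{p.island}, it suffices to find a $(\delta,R)$-peak $z$ with $t_1\ge R$. The resulting ball has radius $c\delta^{-3}$, and the resulting time is at least $R/2$. Both tend to infinity as $\delta\to0$.

In case (ii), there are arbitrarily large balls on which $u_0$ is arbitrarily small. By Lemma~\ref{l.peaks}, each of them has a point $Kz$, with $z$ a peak, within a fixed distance of its center. Since $u(t,\cdot)\le e^{t\sup V}e^{t\Delta}u_0$, we can choose the ball so that $u(t,Kz)<\eps$ for $0\le t\le R$.

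In case (i), take any peak $z$. We claim that $u(t,Kz)\to0$ as $t\to-\infty$. Otherwise, \eqref{e.harnack} and Lemma~\ref{l.hair}, applied with levels arbitrarily close to $1$, would give $u(0,Kz)=1$. After a shift of time we therefore have $u(t,Kz)<\eps$ for all $t\le R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.width}]
Let $\delta_1=1/2$ and $\delta_{i+1}=\delta_i^3$. Choose integers $j_1<j_2<\cdots$ such that
\[
2^{j_i}\ge\delta_i^{-6},\qquad h(t)\le\delta_i^3\,t\quad\text{for }t\ge2^{j_{i+1}-2}.
\]
On $\Z_2^d$ define $a(0)=0$, $a(\om)=1$ for $|\om|_2>2^{-j_1}$, and
\[
a(\om)=\delta_i\qquad\text{for }2^{-j_{i+1}}<|\om|_2\le2^{-j_i}.
\]
Lemma~\ref{l.cantor} applies to $a$. Fix $K\ge K_0$ and put $R_i=K2^{j_{i+1}-1}$. The sites $z$ with $|\om+z|_2\le2^{-j_{i+1}}$ form a coset of $2^{j_{i+1}}\Z^d$. They have deficit at most $\delta_i^3$, and all other sites have deficit at least $\delta_i$. So each of them is a $(\delta_i,R_i)$-peak.

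From here on, constants may depend on $u_0$. Comparison with exponentials gives $u(t,x)\le Ce^{(1+\sup V)t-|x|}$. So, for large $i$, we can choose such a peak with $|Kz|\le CR_i$ and $t_1\ge R_i$. Lemma~\ref{l.hair} gives $t_1\le CR_i$. Proposition~\ref{p.island} then provides a time $t\in[R_i/2,CR_i]$ at which
\[
\width_\eps(t)\ge c\delta_i^2R_i\ge\delta_i^3\,t\ge h(t),
\]
once $i$ is large. These times tend to infinity with $i$.
\end{proof}

\section{Open Problems}

We close with three questions raised by the construction. Lemma~\ref{l.torus} uses more than $12d$ auxiliary frequencies. We did not try to optimize this number, but the proof of Lemma~\ref{l.occ} does need sites of small deficit to be very sparse.

\medskip

\textit{Problem 1.} What is the smallest number of frequencies of an analytic Diophantine quasi-periodic medium on $\R^d$ that has no transition front?

\medskip

Theorem~\ref{t.width} relies on the freedom to choose the sampling function on a Cantor group. Analytic functions on a torus leave no such freedom.

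\medskip

\textit{Problem 2.} For the media of Lemma~\ref{l.torus} and compactly supported data, what is $\limsup_{t\to\infty}\log\width_\eps(t)/\log t$?

\medskip

Finally, we obtain large widths only near the times at which a peak ignites. When $d\ge2$, the expanding interface meets peaks ever more often.

\medskip

\textit{Problem 3.} Let $d\ge2$ and let the datum be compactly supported. Does $\width_\eps(t)$ tend to infinity in the media of Theorem~\ref{t.main}?

\end{document}
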